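\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator\sign{sign}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\D{\mathbb{D}}
\def\ex{\mathbb{E}}
\def\one{{\bf 1}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\Hn{\mathcal{H}^n}
\def\fh{\mathfrak{h}}
\def\lo{F^{\mathrm{lo}}}
\def\hi{F^{\mathrm{hi}}}

\begin{document}

\title{Discretizing the density criterion of Malliavin calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose an $\R^d$-valued Brownian functional $X$ is the $L^2$-limit of functionals $X^n$ of random walks with $n$ steps per unit of time. The steps need only be square-integrable, so the laws of the $X^n$ may be purely atomic. We show that the higher Malliavin derivatives of $X$ govern the resolution at which these laws converge. If the $k$th derivative has infinite rank almost surely and $(X^n)$ is bounded in a discrete Sobolev norm of some order $s>k$, then $X^n+n^{-k/2+\varepsilon}Z$ converges to $X$ in total variation, for every small $\varepsilon>0$ and every independent, absolutely continuous $Z$. For $k=1$ the rank condition is the invertibility of the Malliavin matrix, and every vanishing scale $\Delta_n\gg n^{-1/2}$ is allowed. The exponent $k/2$ cannot be improved. We require no rate of $L^2$-convergence, no Markov or polynomial structure, and no Doeblin or Cram\'er condition. In particular, additive functionals of a fractional coin-tossing walk satisfy a local limit theorem at every polynomial scale.
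\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be a Brownian motion which generates the complete probability space $(\Omega,\F,P)$, and let $\xi$ be a centered random variable of unit variance. For each $n\in\N$ we are given independent copies $(\xi^n_i)_{i\in\N}$ of $\xi$ on this space, such that
\[
B^n_t:=\frac1{\sqrt n}\sum_{i=1}^{\lfloor nt\rfloor}\xi^n_i\;\longrightarrow\; B_t\quad\text{in probability, for every }t\ge0.
\]
In this setting, \cite{BP} obtain the chaos decomposition, the Malliavin derivative and the Skorokhod integral as $L^2$-limits of discrete operators, whatever the law of $\xi$.

The purpose of the present paper is to carry this invariance principle over to the main application of the calculus: a functional $X$ with an invertible Malliavin matrix has a density \cite{BH,Nualart}. An approximation $X^n$ built from coin tosses typically has no density, so the natural question is \emph{down to which scale} its law looks like that of $X$. The walk itself lives on a lattice of mesh $2n^{-1/2}$. It turns out that nonlinear functionals pass this barrier, and that each further nondegenerate Malliavin derivative gains a factor $n^{-1/2}$.

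Informally, the results are the following.
\begin{enumerate}
\item \emph{Local limit theorem:} Suppose $X^n\to X$ in $L^2$, with bounded discrete Sobolev norms of some order $s>k$, and $D^kX$ has infinite rank almost surely. Then
\[
d_{TV}\big(X^n+n^{-k/2+\varepsilon}Z,\;X\big)\to0
\]
for every independent, absolutely continuous $Z$ (Theorem \ref{thm:main}). Consequently, $X^n$ lies within $n^{-k/2+\varepsilon}$ of an exact copy of $X$ with probability tending to one, however slowly $X^n$ converges in $L^2$ (Corollary \ref{cor:main}).
\item \emph{Regularization:} Behind this is a non-asymptotic inequality for an arbitrary function of the noise (Theorem \ref{thm:reg}). It bounds the $L^1$-norm of the part of the law with frequencies up to $n^{k/2-\varepsilon}$, and replaces the integration by parts formula.
\item \emph{Optimality:} For no functional $X$ of the path on $[0,1]$ can the exponent $k/2$ be increased or the Sobolev order be taken below $k$. For binary noise and $X$ in the chaoses of order at most $k$, additional smoothness does not help either (Theorem \ref{thm:opt}).
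\item \emph{Applications:} The theorem covers discrete multiple Wiener integrals and discrete Skorokhod integrals. For a functional such as $\int_0^1\cos(B^H_t)dt$, with $B^H$ a fractional Brownian motion, it applies for all $k$ at once (Example \ref{ex:main}).
\end{enumerate}

Invariance principles in total variation are known when the noise has an absolutely continuous component, to which one can apply integration by parts. We refer to \cite{NP,BC,KZ} for polynomials, to \cite{BCP} for general regularization lemmas, and to \cite{Rey} for Markov chains under H\"ormander's condition. This excludes binary noise. Without such a component, there are comparisons of distribution functions for polynomials of bounded degree \cite{MOO,Kane}. There are also fine results for particular structures: smoothed sums \cite{BM}, degenerate $U$-statistics of order two \cite{BG}, random walks on unipotent groups \cite{DH} and subgraph counts \cite{SS}. The work of \cite{BG}, where sufficiently many nonzero eigenvalues lead to the accuracy $1/n$, is the closest precursor of our case $k=2$. In contrast to these papers, we treat arbitrary Wiener functionals and impose the nondegeneracy on the limit only. We are not aware of an earlier local limit theorem below the scale $n^{-1/2}$ in this generality.

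Several ingredients of the proof are classical. That high rank forces cancellation in exponential sums, by Weyl differencing, goes back to \cite{Birch,Schmidt}. Related ideas are used in \cite{BG,Kane,DH,SS}. Random restrictions are a standard tool of Boolean analysis \cite{OD}. Trading an approximation error against the smoothness of a conditional law, scale by scale, is the method of \cite{DR}. The step which joins them here is Lemma \ref{lem:restriction}: if all but a small random fraction of the noise is frozen, then the functional is close to a polynomial of degree $k$ in random signs, whose leading coefficients reproduce $D^kX$.

The remainder is arranged as follows. Section \ref{sec:main} states the local limit theorem and deduces it from the regularization inequality. Section \ref{sec:fourier} contains a Fourier estimate for polynomials, which is applied in Section \ref{sec:reg} to prove that inequality. Optimality and binary noise are the subject of Section \ref{sec:binary}.

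\section{Total variation convergence via higher order Malliavin derivatives}\label{sec:main}

In this section we formulate the main result (Theorem \ref{thm:main}) and reduce it to an estimate for fixed $n$. We begin with the discrete Sobolev norms.

Let $\F^n=\sigma(\xi^n_i,\,i\in\N)$, and let $\ex_i$ denote integration with respect to $\xi^n_i$ alone. Every $F\in L^2(\Omega,\F^n,P;\R^d)$ has an orthogonal Hoeffding decomposition $F=\sum_AF_A$ over the finite sets $A\subset\N$. Here $F_A$ is a function of $(\xi^n_i)_{i\in A}$, and $\ex_iF_A=0$ for $i\in A$. For $s\ge0$ we put
\[
\|F\|_s^2:=\sum_A(1+|A|)^s\,\ex|F_A|^2 .
\]
Its continuous counterpart is the space $\D^{s,2}$ of all $X=\sum_mI^m(f^m)$ with $\sum_m(1+m)^s\ex|I^m(f^m)|^2<\infty$, where $I^m$ is the multiple Wiener integral.

\begin{definition}
A sequence $(X^n)$ of $\F^n$-measurable random vectors is \emph{$s$-admissible} for $X$, if $X^n\to X$ in $L^2$ and $\sup_n\|X^n\|_s<\infty$.
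\end{definition}

Let $\mathcal E$ be the space of step functions on $[0,\infty)$ with compact support, and write $[r]=\{1,\dots,r\}$. We view $T\in L^2([0,\infty)^k)$ as the $k$-linear form $T(u^1,\dots,u^k)=\langle T,u^1\otimes\dots\otimes u^k\rangle$ on $\mathcal E$.

\begin{definition}\label{def:rank}
An \emph{$r$-frame} $h$ consists of functions $h^l_j\in\mathcal E$, for $l\in[k-1]$ and $j\in[r]$, and $g_b\in\mathcal E$, for $b\in[r]^{k-1}$. It associates to a $k$-linear form $T$ the square matrix
\[
M_h(T):=\Big(T\big(h^1_{a_1},\dots,h^{k-1}_{a_{k-1}},g_b\big)\Big)_{a,b\in[r]^{k-1}} .
\]
We say that $T$ has \emph{infinite rank}, if for every $r$ there is an $r$-frame $h$ such that $M_h(T)$ is invertible.
\end{definition}

For $k=1$ the matrix has a single entry, and the condition reads $T\ne0$. For $k=2$ it says that the integral operator with kernel $T$ has infinite rank.

\begin{theorem}[Local limit theorem]\label{thm:main}
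Suppose $k\in\N$, $s>k$, and $(X^n)$ is $s$-admissible for the $\R^d$-valued random vector $X$. Then $X\in\D^{s,2}$. Assume that
\begin{equation}\label{eq:rank}
\text{almost surely, }\theta\cdot D^kX\text{ has infinite rank for all }\theta\in\R^d\setminus\{0\}.
\end{equation}
Let $\Delta_n\to0$ be positive numbers which satisfy
\begin{equation}\label{eq:scale}
\Delta_n\sqrt n\to\infty\quad\text{if }k=1,\qquad\qquad
\Delta_n\ge n^{-k/2+\varepsilon}\text{ for some }\varepsilon>0\quad\text{if }k\ge2 .
\end{equation}
Then $X$ has a density, and for every absolutely continuous random vector $Z$ independent of $\F$,
\begin{equation}\label{eq:tv}
\lim_{n\to\infty}d_{TV}\big(X^n+\Delta_nZ,\,X\big)=0 .
\end{equation}
\end{theorem}

For $k=1$, assumption \eqref{eq:rank} is precisely the almost sure invertibility of the Malliavin matrix. The auxiliary variable $Z$ can be removed from the statement.

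\begin{corollary}\label{cor:main}
Under the assumptions of Theorem \ref{thm:main}:
\begin{enumerate}
\item[(i)] On an extension of the probability space there are random vectors $\tilde X^n$, each with the law of $X$, such that $|X^n-\tilde X^n|/\Delta_n\to0$ in probability.
\item[(ii)] For the cubes $C^n_z=\Delta_n(z+[0,1)^d)$,
\[
\lim_{n\to\infty}\sum_{z\in\Z^d}\big|P(X^n\in C^n_z)-P(X\in C^n_z)\big|=0 .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Choose $\Delta_n'=o(\Delta_n)$ which still satisfies \eqref{eq:scale}. A maximal coupling gives copies $\tilde X^n$ of $X$ with $P(\tilde X^n\ne X^n+\Delta'_nZ)\to0$. This proves (i).

The sum in (ii) is at most twice the probability that $X^n$ and $\tilde X^n$ lie in different cubes. For $\eta>0$, this probability is bounded by
\[
P(|X^n-\tilde X^n|>\eta\Delta_n)+P\big(X\text{ is within }\eta\Delta_n\text{ of a face of some }C^n_z\big).
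\]
As $X$ has a density and $\Delta_n\to0$, the upper limit of this expression is at most $2d\eta$.
\end{proof}

The proof of Theorem \ref{thm:main} rests on two tools. The first one is a discretization of the form $D^kX$. Let
\[
\tau(y):=\frac{\sign y-\ex[\sign\xi]}{\ex|\xi|},\qquad \partial_jF:=\ex_j[\tau(\xi^n_j)F].
\]
The function $\tau$ is bounded, $\ex[\tau(\xi)]=0$ and $\ex[\xi\tau(\xi)]=1$. For $u=(u^1,\dots,u^k)\in\mathcal E^k$ and $i=(i_1,\dots,i_k)$ write $u_i=\prod_lu^l(i_l/n)$, and define
\[
L^nF(u):=n^{-k/2}\sum_iu_i\,\partial_{i_1}\cdots\partial_{i_k}F .
\]
Sums over $i$ always extend over tuples with distinct entries, and we also write $i$ for the set of these entries.

Let $\Hn$ be the closed span of the products $\Xi_A=\prod_{j\in A}\xi^n_j$. On this space, $\sqrt n\,\partial_j$ is the discretized Malliavin derivative of \cite{BP}. The elements of $\Hn$ have the form $\sum_mI^{n,m}(f^{n,m})$, where $f^{n,m}$ is symmetric, vanishes on the diagonals, and
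\[
I^{n,m}(f)=n^{-m/2}\sum_{j\in\N^m}f(j)\,\xi^n_{j_1}\cdots\xi^n_{j_m}.
\]
We use the following two results from \cite[Sections 4 and 5]{BP}.
\begin{enumerate}
\item[(A)] If $X^n\to X$ in $L^2$, then the orthogonal projections of $X^n$ on $\Hn$ converge to $X$ in $L^2$.
\item[(B)] A sequence $\sum_mI^{n,m}(f^{n,m})$ converges in $L^2$ if and only if each step function $f^{n,m}(\lceil n\,\cdot\rceil)$ converges in $L^2([0,\infty)^m)$ to some $f^m$ and
\begin{equation}\label{eq:tail}
\lim_{M\to\infty}\limsup_{n\to\infty}\sum_{m\ge M}\ex|I^{n,m}(f^{n,m})|^2=0 .
\end{equation}
The limit then equals $\sum_mI^m(f^m)$.
\end{enumerate}

\begin{proposition}\label{prop:forms}
Let $u\in\mathcal E^k$.
\begin{enumerate}
\item[(i)] There is a constant $C$, independent of $n$, such that $\|L^nF(u)\|_\beta\le C\|F\|_{k+\beta}$ for all $\beta\ge0$ and all $F$.
\item[(ii)] If $s>k$ and $(X^n)$ is $s$-admissible for $X$, then $X\in\D^{s,2}$ and $L^nX^n(u)\to D^kX(u)$ in $L^2$.
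\item[(iii)] For $s>0$, every $X\in\D^{s,2}$ has an $s$-admissible sequence in $\Hn$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The Hoeffding component of $L^nF(u)$ with index set $V$ is
\begin{equation}\label{eq:Gamma}
\Gamma_V=n^{-k/2}\sum_{i:\,i\cap V=\emptyset}u_i\,\partial_{i_1}\cdots\partial_{i_k}F_{V\cup i}.
\end{equation}
Since $n^{-k}\sum_iu_i^2$ is bounded, the Cauchy--Schwarz inequality gives
\[
\ex|\Gamma_V|^2\le C\sum_{i:\,i\cap V=\emptyset}\ex|F_{V\cup i}|^2.
\]
Each set $A$ has at most $|A|^k$ representations as $V\cup i$. Summing over $V$ proves (i).

(ii) Let $Y^n=\sum_mI^{n,m}(f^{n,m})$ be the projection of $X^n$ on $\Hn$. Its component $Y^n_A$ is the projection of $X^n_A$ on $\Xi_A$, so $\|Y^n\|_s$ and $\|X^n-Y^n\|_s$ are bounded. By (A), (B) and Fatou's lemma, $X\in\D^{s,2}$.

By (A) and H\"older's inequality, $\|X^n-Y^n\|_k\to0$. In view of (i), we may thus replace $X^n$ by $Y^n$. Now
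\[
L^nY^n(u)=\sum_{m\ge k}\frac{m!}{(m-k)!}\,I^{n,m-k}\Big(n^{-k}\sum_iu_if^{n,m}(i,\cdot)\Big).
\]
By (B), the embedded kernel in the $m$th term converges to the contraction of $f^m$ with $u^1\otimes\dots\otimes u^k$. Condition \eqref{eq:tail} follows from (i) with $\beta=s-k>0$. Hence (B) gives convergence to a limit with the chaos decomposition of $D^kX(u)$.

(iii) Let $f^{n,m}(j)$ be the average of $f^m$ over the cell $\prod_l((j_l-1)/n,j_l/n]$, if the entries of $j$ are distinct, and zero otherwise. This operation does not increase the $L^2$-norm, and the embedded kernels converge to $f^m$. So (B) applies.
\end{proof}

The second tool is the regularization inequality. For a finite set $\fh$ of $r$-frames and an $\R^d$-valued form $T$, let
\[
\sigma_\fh(T):=\min_{|\theta|=1}\,\max_{h\in\fh}\;s_{\min}\big(M_h(\theta\cdot T)\big),
\]
where $s_{\min}$ is the least singular value. This is a Lipschitz function of finitely many values of $T$.

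Fix a real Schwartz function $\kappa$ on $\R^d$ whose Fourier transform equals $1$ for $|\theta|\le1$ and $0$ for $|\theta|\ge2$. We write $\kappa_\lambda=\lambda^d\kappa(\lambda\,\cdot)$, and similarly for other kernels. The law of $F$ is denoted by $P_F$.

\begin{theorem}[Regularization inequality]\label{thm:reg}
Let $0<\alpha\le1$, $s=k+\alpha$, $\gamma=\alpha/(5k)$ and $0<\varepsilon<k/2$. Put $\Lambda_n=\sqrt n$ if $k=1$, and $\Lambda_n=n^{k/2-\varepsilon}$ if $k\ge2$. There is an integer $r=r(k,d,\alpha,\varepsilon)$ with the following property.

For every finite nonempty set $\fh$ of $r$-frames and all $\rho,S>0$ there is a constant $C$ such that
\[
\big\|(\kappa_{\lambda_1}-\kappa_{\lambda_0})*P_F\big\|_{L^1}
\le2\|\kappa\|_{L^1}P\big(\sigma_\fh(L^nF)<2\rho\big)+C\Big(\lambda_0^{-\gamma}+(\lambda_1n^{-k/2})^\gamma\Big)
\]
for all $n$, all $\F^n$-measurable $F$ with $\|F\|_s\le S$, and all powers of two $1\le\lambda_0\le\lambda_1\le\Lambda_n$.
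\end{theorem}

Theorem \ref{thm:reg} is proved in Section \ref{sec:reg}. Taking it for granted, we can complete the argument.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:forms} gives $X\in\D^{s,2}$. For the remaining assertions we may assume $s\le k+1$. If $k\ge 2$, we apply Theorem \ref{thm:reg} with half of the $\varepsilon$ from \eqref{eq:scale}. In both cases, there are then powers of two $\lambda_n\le\Lambda_n$, for large $n$, with
\[
\lambda_n\Delta_n\to\infty,\qquad\lambda_nn^{-k/2}\to0 .
\]

Invertibility of $M_h(\theta\cdot D^kX)$ is stable under small changes of $\theta$ and small $L^2$-changes of $h$. Hence \eqref{eq:rank} and the compactness of the sphere imply that, almost surely, $\sigma_\fh(D^kX)>0$ for some finite set $\fh$ of $r$-frames with rational data. There are countably many such frames, and $\sigma_\fh$ increases with $\fh$. Given $\eta>0$, we thus find deterministic $\fh$ and $\rho$ with $P(\sigma_\fh(D^kX)\le2\rho)\le\eta$. By Proposition \ref{prop:forms} (ii),
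\[
\limsup_{n\to\infty}P\big(\sigma_\fh(L^nX^n)<2\rho\big)\le\eta .
\]

For fixed $\lambda$, we have $\kappa_\lambda*P_{X^n}\to\kappa_\lambda*P_X$ in $L^1$, because $X^n\to X$ in probability. Letting $n\to\infty$ in Theorem \ref{thm:reg} therefore yields
\[
\|(\kappa_{\lambda_1}-\kappa_{\lambda_0})*P_X\|_{L^1}\le2\|\kappa\|_{L^1}\eta+C_\eta\lambda_0^{-\gamma}.
\]
So $(\kappa_{2^j}*P_X)_j$ is a Cauchy sequence in $L^1$, and its limit $f$ is a density of $X$. Next we take $\lambda_1=\lambda_n$ and obtain
\[
\limsup_{n\to\infty}\|\kappa_{\lambda_n}*P_{X^n}-f\|_{L^1}\le2\|\kappa\|_{L^1}\eta+C_\eta\lambda_0^{-\gamma}+\|\kappa_{\lambda_0}*f-f\|_{L^1}.
\]
The left-hand side is zero, as we see by sending first $\lambda_0\to\infty$ and then $\eta\to0$.

Finally, let $\zeta$ be the density of $Z$ and $\zeta^n$ that of $\Delta_nZ$. Then
\[
\|\zeta^n*P_{X^n}-f\|_{L^1}\le\|\zeta-\zeta*\kappa_{\lambda_n\Delta_n}\|_{L^1}+\|\kappa_{\lambda_n}*P_{X^n}-f\|_{L^1}+\|\zeta^n*f-f\|_{L^1},
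\]
and all three terms tend to zero.
\end{proof}

The following examples show how the assumptions can be verified.

\begin{example}\label{ex:main}\upshape
(i) \emph{Multiple Wiener integrals.} Let $X=\sum_{m\le k}I^m(f^m)$, and let $X^n=\sum_{m\le k}I^{n,m}(f^{n,m})$, where the embedded kernels converge to $f^m$ in $L^2$. By (B), this sequence is $s$-admissible for all $s$. Since $D^kX=k!f^k$, Theorem \ref{thm:main} applies as soon as $f^k$ has infinite rank.

\smallskip
(ii) \emph{Skorokhod integrals.} Suppose that $U^n_j\in\Hn$, that $U^n_{\lceil n\cdot\rceil}\to U$ in $L^2(\Omega\times[0,\infty))$, and that $\frac1n\sum_j\|U^n_j\|_{s+1}^2$ is bounded, for some $s>0$. The discrete Skorokhod integral $\delta^n(U^n)$ of \cite{BP} has the coefficient $n^{-1/2}\sum_{j\in A}\ex[U^n_j\Xi_{A\setminus\{j\}}]$ at $\Xi_A$. By the Cauchy--Schwarz inequality,
\[
\|\delta^n(U^n)\|_s^2\le\frac{2^s}n\sum_j\|U^n_j\|^2_{s+1}.
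\]
In particular, $\delta^n(U^n)$ satisfies \eqref{eq:tail}. By \cite[Section 6]{BP}, this condition implies that $U$ is Skorokhod integrable and $\delta^n(U^n)\to\delta(U)$ in $L^2$. So the sequence is $s$-admissible for $\delta(U)$.

\smallskip
(iii) \emph{Additive functionals of Gaussian processes.} Let $t\mapsto w_t\in L^2([0,\infty))$ be continuous on $[0,1]$, and assume that
\begin{equation}\label{eq:inj}
\int_0^1q(t)w_t\,dt\ne0\quad\text{for all nonzero }q\in L^1([0,1]).
\end{equation}
Let $\varphi$ be a smooth function such that every $\varphi^{(k)}$, $k\ge1$, is bounded and almost everywhere nonzero, e.g.\ $\varphi=\cos$. With the cell averages $w^n_t$ of $w_t$, put
\[
X=\int_0^1\varphi(I^1(w_t))\,dt,\qquad X^n=\int_0^1\varphi(I^{n,1}(w^n_t))\,dt .
\]
We claim that \eqref{eq:tv} holds with $\Delta_n=n^{-a}$ for \emph{every} $a>0$.

The convergence $X^n\to X$ in $L^2$ follows from (B) and dominated convergence. Let $F=\varphi(I^{n,1}(w^n_t))$ and $|V|=m$. Then $\prod_{j\in V}(1-\ex_j)F$ is an average of $m$th order differences of $\varphi$, so its second moment is at most $\|\varphi^{(m)}\|^2_\infty\prod_{j\in V}(2w^n_t(j)^2/n)$. Summing over $V$ gives
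\[
\sum_A\binom{|A|}{m}\ex|F_A|^2\le\|\varphi^{(m)}\|_\infty^2\,\frac{(2\|w_t\|^2_{L^2})^m}{m!}.
\]
Hence $(X^n)$ is $s$-admissible for all $s$.

It remains to check \eqref{eq:rank} for all $k$. With $q(t)=\varphi^{(k)}(I^1(w_t))$, we have
\[
D^kX(u)=\int_0^1q(t)\prod_{l=1}^k\langle w_t,u^l\rangle\,dt .
\]
By \eqref{eq:inj}, $w_t\ne0$ for almost all $t$. So, almost surely, $q\ne0$ almost everywhere. By \eqref{eq:inj} and the Hahn--Banach theorem, the functions $t\mapsto\langle w_t,v\rangle$, $v\in\mathcal E$, are dense in $L^k([0,1])$. Take disjoint intervals $E_b\subset[0,1]$ of positive length, $b\in[r]^{k-1}$. Choose a frame such that $\langle w_\cdot,h^l_j\rangle$ approximates $\sum_{b:\,b_l=j}\one_{E_b}$ and $\langle w_\cdot,g_b\rangle$ approximates $\one_{E_b}\sign q$. Then $M_h(D^kX)$ is arbitrarily close to the diagonal matrix with entries $\int_{E_b}|q|>0$, which proves the claim.

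Condition \eqref{eq:inj} holds if $I^1(w_t)$ is a fractional Brownian motion with any Hurst parameter $H$. Indeed, the variance of $\int q(t)I^1(w_t)dt$ is then a positive multiple of $\int|\hat q(y)-\hat q(0)|^2|y|^{-1-2H}dy$, and $\hat q$ vanishes at infinity. In this case $I^{n,1}(w^n_t)$ is essentially the fractional random walk of \cite{Sottinen}.
\end{example}

\section{Fourier decay for polynomials in random signs}\label{sec:fourier}

This section provides the estimate which produces the cancellation. No assumption is made on the coefficients of lower order.

Let $J_1,\dots,J_k$ be disjoint finite sets. We regard an array $t$ on $J_1\times\dots\times J_k$ as a $k$-linear form, and write $|t|$ for its Euclidean norm. A \emph{slice} of $t$ is the array obtained by fixing one of the $k$ indices.

\begin{proposition}\label{prop:fourier}
Let $Q$ be a real multilinear polynomial of degree at most $k$ in independent symmetric signs $x_j$, $j\in J_1\cup\dots\cup J_k$. For $i\in J_1\times\dots\times J_k$, let $t_i$ be the coefficient of $x_{i_1}\cdots x_{i_k}$. Assume:
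\begin{enumerate}
\item[(a)] Every slice of $t$ has norm at most $\beta$.
\item[(b)] There are vectors $v^l_j\in\R^{J_l}$ $(l\in[k-1],\,j\in[r])$ and $w_b\in\R^{J_k}$ $(b\in[r]^{k-1})$ of norm at most one, such that the matrix
$M=\big(t(v^1_{a_1},\dots,v^{k-1}_{a_{k-1}},w_b)\big)_{a,b}$ satisfies $s_{\min}(M)\ge\mu>0$.
\end{enumerate}
Then, for every $q\ge2$, with a constant $C=C(k,r,q)$,
\[
\big|\ex e^{\mathrm iQ}\big|^{2^k}\le C\big(\mu^{-r/(2k)}+\beta^{q-2}|t|^2\big).
\]
\end{proposition}

\begin{proof}
We may assume $\mu\ge1$. Let $x^{l,0},x^{l,1}$ be independent copies of the signs in $J_l$. One application of the Cauchy--Schwarz inequality for each block gives
\[
\big|\ex e^{\mathrm iQ}\big|^{2^k}\le\ex\exp\Big(\mathrm i\sum_{e\in\{0,1\}^k}(-1)^{e_1+\dots+e_k}Q(x^{1,e_1},\dots,x^{k,e_k})\Big).
\]
Monomials which miss one of the blocks cancel in the alternating sum. As $Q$ has degree at most $k$, the sum equals $t(\eta^1,\dots,\eta^k)$ with $\eta^l=x^{l,0}-x^{l,1}$.

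We now replace the blocks by independent standard Gaussian vectors $G^l\in\R^{J_l}$, one at a time. Put
\[
H_l:=\ex\exp\big(\mathrm i\,t(\sqrt2G^1,\dots,\sqrt2G^l,\eta^{l+1},\dots,\eta^k)\big),\qquad 0\le l\le k.
\]
To compare $H_{l-1}$ with $H_l$, condition on all blocks except the $l$th. The form is then a linear functional of this block, given by some $y\in\R^{J_l}$. The two conditional expectations are $\prod_j\cos^2y_j$ and $e^{-|y|^2}$. Since $\cos^2y_j\le e^{-y_j^2}$ for $|y_j|\le1$,
\[
\prod_j\cos^2y_j\le e^{-|y|^2}+\sum_j|y_j|^q .
\]
Applying Khintchine's inequality in each of the other blocks, we bound $\ex|y_j|^q$ by a constant times the $q$th power of the norm of the corresponding slice. By (a), it follows that
\[
H_0\le H_k+C\beta^{q-2}|t|^2 .
\]

It remains to estimate $H_k$. Let $W$ be a matrix of operator norm at most one, and let $z$ be a standard Gaussian vector. Replacing $G^l$ by $Wz$ changes the conditional expectation $e^{-|y|^2}$ into $e^{-|W^\top y|^2}$, and so can only increase $H_k$. We do this for every block, using the matrices with columns $r^{-1/2}v^l_j$ for $l<k$ and $r^{-(k-1)/2}w_b$ for $l=k$. Integrating out the last block and using (b), we arrive at
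\[
H_k\le\ex\exp\big(-c\,|M^\top(z^1\otimes\dots\otimes z^{k-1})|^2\big)\le\ex\exp\Big(-c\mu^2\prod_{l<k}|z^l|^2\Big).
\]
Here $c=c(k,r)>0$, and the $z^l$ are independent standard Gaussian vectors in $\R^r$. If $|z^l|\ge\mu^{-1/(2k)}$ for all $l$, the last integrand is at most $e^{-c\mu}$. The complementary event has probability at most $C\mu^{-r/(2k)}$.
\end{proof}

\section{Regularization of the law via random restrictions}\label{sec:reg}

We now prove Theorem \ref{thm:reg}, whose notation is in force throughout the section. We take
\begin{equation}\label{eq:r}
\nu:=2+\frac{3k^2}{\varepsilon\alpha},\qquad r:=\big\lceil k2^{k+1}(d\nu+1)\big\rceil .
\end{equation}
Constants $C$ and $c$ may depend on $k,d,\alpha,\varepsilon,\fh,\rho,S,\kappa$ and the law of $\xi$, but not on $n$, $F$, or the parameters $\lambda$ and $p$ below. We drop the superscript in $\xi^n_j$. Let $\mathcal U\subset\mathcal E^k$ be the finite set of tuples which occur in the matrices $M_h$, $h\in\fh$. Choose $N\in\N$ such that all functions involved are supported in $[0,N]$.

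Let $\chi:\R\to[0,1]$ be Lipschitz, with $\chi=0$ on $(-\infty,\rho]$ and $\chi=1$ on $[2\rho,\infty)$. We localize the law of $F$ by setting
\[
G:=\chi\big(\sigma_\fh(L^nF)\big),\qquad P^G_F:=\ex[G\,\one_{\{F\in\,\cdot\,\}}].
\]
The Fourier transform of $\psi:=\kappa-\kappa_{1/2}$ is supported in $\{1/2\le|\theta|\le2\}$. The theorem follows from an estimate for a single frequency band.

\begin{proposition}\label{prop:band}
For $1\le\lambda\le\Lambda_n$,
\[
\|\psi_\lambda*P^G_F\|_{L^1}\le C/K,\qquad\text{where }K:=\min\{\lambda,\,n^{k/2}/\lambda\}^\gamma .
\]
\end{proposition}

To prepare the proof, we release a small random part of the noise. Let $0<p\le1/k$ with $pn\ge1$. Give each $j\le Nn$ independently a colour $c_j\in\{0,\dots,k\}$, where each of the colours $1,\dots,k$ has probability $p$. Put $c_j=0$ for $j>Nn$, and
\[
J_l:=\{j:c_j=l\},\qquad J:=J_1\cup\dots\cup J_k .
\]
Take further copies $\xi_j^+,\xi_j^-$ of $\xi$ and symmetric signs $x_j$, all independent of each other and of the previous variables. Define
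\[
\xi_j':=\xi_j^{x_j}\quad(j\in J),\qquad\xi'_j:=\xi_j\quad(j\notin J).
\]
Given the colours, $(\xi_j')$ has the law of $(\xi_j)$. A prime on a function of the noise means that it is evaluated at $(\xi'_j)$. Let $\G$ be generated by the colours and all $\xi_j,\xi_j^+,\xi_j^-$, so that only the signs remain random given $\G$.

We split $F'=\lo+\hi$, where
\[
\lo:=\sum_{A:\,|A\cap J|\le k}F_A' .
\]
Given $\G$, this is a polynomial of degree at most $k$ in $(x_j)_{j\in J}$. For $i\in J_1\times\dots\times J_k$, the coefficient of $x_{i_1}\cdots x_{i_k}$ is
\begin{equation}\label{eq:t}
t_i=\sum_{A:\,A\cap J=i}\nabla_{i_1}\cdots\nabla_{i_k}F_A\in\R^d,\qquad\nabla_jf:=\tfrac12\big(f(\xi^+_j)-f(\xi^-_j)\big).
\end{equation}
To $u\in\mathcal U$ we associate the $\G$-measurable vectors $\tilde u^l\in\R^{J_l}$ with entries
\[
\tilde u^l_j:=\frac{u^l(j/n)\big(\tau(\xi_j^+)-\tau(\xi_j^-)\big)}{\sqrt{pn}} .
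\]
Note that $\tilde u^l$ depends only on $l$ and on the function $u^l$.

\begin{lemma}\label{lem:restriction}
With this notation:
\begin{enumerate}
\item[(i)] $\ex|\hi|^2\le Cp^s$, \ $\ex\big|\lo-\ex[\lo|\G]\big|^2\le Cp$, \ and \ $\ex|t|^2\le Cp^k$.
\item[(ii)] $\ex|G'-G|\le Cp^{\alpha/2}$.
\item[(iii)] For every $u\in\mathcal U$,
\[
\ex\big|p^{-k/2}\,t(\tilde u^1,\dots,\tilde u^k)-L^nF(u)\big|^2\le C\Big(p^\alpha+\frac1{pn}\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Given the colours, the $F'_A$ are orthogonal. The first bound follows from
\[
P(|A\cap J|>k)\le\min\{1,(kp|A|)^{k+1}\}\le(kp|A|)^s .
\]
For the second, note that the terms with $A\cap J=\emptyset$ are $\G$-measurable and that $P(A\cap J\ne\emptyset)\le kp|A|$. For the third, the expected number of tuples $i\in J_1\times\dots\times J_k$ contained in $A$ is at most $(p|A|)^k$. By \eqref{eq:t}, this gives $\ex|t|^2\le\sum_A(p|A|)^k\ex|F_A|^2$.

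\smallskip
(ii) Let $\Gamma_V$ be the components of $L^nF(u)$, as in \eqref{eq:Gamma}. We have $P(V\cap J\ne\emptyset)\le(kp|V|)^\alpha$, so Proposition \ref{prop:forms} (i) yields
\begin{equation}\label{eq:stable}
\sum_VP(V\cap J\ne\emptyset)\,\ex|\Gamma_V|^2\le Cp^\alpha .
\end{equation}
The left-hand side equals $\frac12\ex|(L^nF(u))'-L^nF(u)|^2$. Since $G$ is a Lipschitz function of $(L^nF(u))_{u\in\mathcal U}$, assertion (ii) follows.

\smallskip
(iii) Put $\Theta_jf=(\tau(\xi^+_j)-\tau(\xi_j^-))\nabla_jf$. Integrating $\Theta_jf$ over $\xi_j^\pm$ gives the covariance of $f$ and $\tau$, that is, $\partial_jf$. For $i\cap V=\emptyset$ let
\[
Y_{i,V}:=p^{-k}\,\one_{\{c_{i_1}=1,\dots,c_{i_k}=k\}}\,\Theta_{i_1}\cdots\Theta_{i_k}F_{V\cup i},\qquad
\tilde\Gamma_V:=n^{-k/2}\sum_{i:\,i\cap V=\emptyset}u_iY_{i,V}.
\]
Then $\ex[\tilde\Gamma_V|\F^n]=\Gamma_V$ and, by \eqref{eq:t},
\[
p^{-k/2}\,t(\tilde u^1,\dots,\tilde u^k)-L^nF(u)=\sum_V\big(\one_{\{V\cap J=\emptyset\}}\tilde\Gamma_V-\Gamma_V\big).
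\]
Given the colours and all $\xi_j^\pm$, the term with index $V$ is a function of $(\xi_j)_{j\in V}$ which is centered in each of these variables. Hence the terms are orthogonal. In view of \eqref{eq:stable}, it suffices to show that
\begin{equation}\label{eq:var}
\sum_V\ex|\tilde\Gamma_V-\Gamma_V|^2\le\frac C{pn}.
\end{equation}

Fix $V$, condition on $\F^n$, and put $a_i^2=\ex[|F_{V\cup i}|^2\,|\,\xi_j,\,j\in V]$. If the tuples $i$ and $i'$ are disjoint, then $Y_{i,V}$ and $Y_{i',V}$ are conditionally independent. Suppose they have $m\ge1$ entries in common. Then both colour constraints hold with probability at most $p^{2k-m}$. As $\tau$ is bounded, the conditional covariance is at most
\[
Cp^{-m}a_ia_{i'}\le Cp^{-m}(a_i^2+a_{i'}^2)
\]
in absolute value. For given $i$, there are at most $Cn^{k-m}$ such tuples $i'$ with $u_{i'}\ne0$. Therefore
\[
\ex|\tilde\Gamma_V-\Gamma_V|^2\le C\sum_{m=1}^k(pn)^{-m}\sum_{i:\,i\cap V=\emptyset}\ex|F_{V\cup i}|^2 .
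\]
We sum over $V$ and use $pn\ge1$ and $\|F\|_k\le S$. This proves \eqref{eq:var}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:band}]
Since $\|\psi_\lambda*P_F^G\|_{L^1}\le\|\psi\|_{L^1}$, we may assume that $K$ exceeds any fixed constant. Define $p$ by
\[
\lambda p^{k/2}=K .
\]
Both $\lambda$ and $n^{k/2}/\lambda$ are at least $K^{5k/\alpha}$. Consequently,
\begin{equation}\label{eq:p}
p^{\alpha/2}=(K/\lambda)^{\alpha/k}\le K^{-4},\qquad pn=(Kn^{k/2}/\lambda)^{2/k}\ge K^{10},
\end{equation}
and Lemma \ref{lem:restriction} is applicable.

\smallskip
\emph{Step 1: Reduction to a polynomial.} Let $\Omega_0\in\G$ be the event on which $|t|\le Kp^{k/2}$, on which $|J_l|\le2Npn$ for all $l$, and on which
\[
\big|p^{-k/2}t(\tilde u^1,\dots,\tilde u^k)-L^nF(u)\big|\le\frac{\rho}{4r^{k-1}}\qquad\text{for all }u\in\mathcal U .
\]
By Lemma \ref{lem:restriction}, \eqref{eq:p} and Chebyshev's inequality, $P(\Omega_0^c)\le CK^{-2}$.

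We have $\psi_\lambda*P^G_F=\ex[G'\psi_\lambda(\cdot-F')]$. Replacing $G'$ by $G\one_{\Omega_0}$ changes this function by at most $C(p^{\alpha/2}+K^{-2})$ in $L^1$. Replacing $F'$ by $\lo$ changes it by at most
\[
\|\nabla\psi\|_{L^1}\,\lambda\,\ex|\hi|\le C\lambda p^{s/2}=CKp^{\alpha/2}.
\]
Let $\pi$ be the conditional law of $\lo$ given $\G$, and let $\Omega_1=\Omega_0\cap\{G\ne0\}$. As $G$ is $\G$-measurable, we obtain
\begin{equation}\label{eq:reduce}
\|\psi_\lambda*P_F^G\|_{L^1}\le\ex\big[\one_{\Omega_1}\|\psi_\lambda*\pi\|_{L^1}\big]+C/K .
\end{equation}

\smallskip
\emph{Step 2: The Fourier transform of $\pi$.} We claim that, on $\Omega_1$,
\begin{equation}\label{eq:hat}
|\hat\pi(\theta)|\le CK^{-(d\nu+1)}\qquad\text{for }\lambda/2\le|\theta|\le2\lambda .
\end{equation}
Discard from each $J_l$ the indices whose slice of $t$ has squared norm larger than $K^6p^k/(pn)$. Let $t^*$ be the restriction of $t$ to the remaining indices. Since $|t|^2\le K^2p^k$, at most $pnK^{-4}$ indices are discarded from each block.

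The entries of $\tilde u^l$ are bounded by $C/\sqrt{pn}$. Hence $|\tilde u^l|\le C$, and the discarded part of $\tilde u^l$ has norm at most $CK^{-2}$. Passing from $t$ to $t^*$ thus changes $p^{-k/2}t(\tilde u^1,\dots,\tilde u^k)$ by at most $C/K$. For large $K$, we conclude that
\[
\big|p^{-k/2}t^*(\tilde u^1,\dots,\tilde u^k)-L^nF(u)\big|\le\frac{\rho}{2r^{k-1}}\qquad\text{for all }u\in\mathcal U .
\]

Fix $\theta$ as in \eqref{eq:hat}. Since $G\ne0$, there is a frame $h\in\fh$ with $s_{\min}(M_h(\theta\cdot L^nF))\ge\rho|\theta|$. The matrices have $r^{k-1}$ rows and columns. So, by the last display, the matrix of $\theta\cdot t^*$ on the vectors associated to $h$ has least singular value at least
\[
p^{k/2}|\theta|\rho/2\ge K\rho/4 .
\]
After normalizing these vectors, $\theta\cdot t^*$ satisfies condition (b) of Proposition \ref{prop:fourier} with $\mu=cK$. By \eqref{eq:p}, it satisfies condition (a) with
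\[
\beta=2\lambda K^3p^{k/2}(pn)^{-1/2}\le2/K ,
\]
and moreover $|\theta\cdot t^*|\le2K^2$.

We condition on the discarded signs and apply Proposition \ref{prop:fourier} to $Q=\theta\cdot\lo$, with $q=6+r/(2k)$. It gives $|\hat\pi(\theta)|^{2^k}\le CK^{-r/(2k)}$, which implies \eqref{eq:hat} by the choice of $r$ in \eqref{eq:r}.

\smallskip
\emph{Step 3: From the Fourier transform to $L^1$.} Let $\mathcal B$ be the ball with center $\ex[\lo|\G]$ and radius $R=K\sqrt p+K/\lambda$. Then
\[
\lambda R\le2K^\nu .
\]
Indeed, for $k=1$ we have $\lambda R=K^2+K$. For $k\ge2$, the restriction $\lambda\le n^{k/2-\varepsilon}$ gives $n^{k/2}/\lambda\ge\lambda^{2\varepsilon/k}$. Hence $\lambda\le K^{5k^2/(2\varepsilon\alpha)}$, while $\lambda R\le2K\lambda$.

By Fourier inversion and \eqref{eq:hat}, on $\Omega_1$,
\[
\int_{\mathcal B}|\psi_\lambda*\pi|\le C(\lambda R)^dK^{-(d\nu+1)}\le C/K .
\]
Outside the ball, Lemma \ref{lem:restriction} (i) and the decay of $\psi$ yield
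\[
\ex\int_{\mathcal B^c}|\psi_\lambda*\pi|\le\|\psi\|_{L^1}P\big(|\lo-\ex[\lo|\G]|>K\sqrt p\big)+\int_{|y|>K}|\psi(y)|\,dy\le C/K .
\]
Inserting both bounds in \eqref{eq:reduce} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
The measure $P_F-P^G_F$ is positive, with mass at most $P(\sigma_\fh(L^nF)<2\rho)$. This accounts for the first term in the asserted bound. Furthermore, $\kappa_{\lambda_1}-\kappa_{\lambda_0}$ is the sum of the $\psi_\lambda$ over the powers of two $\lambda\in(\lambda_0,\lambda_1]$. By Proposition \ref{prop:band},
\[
\|\psi_\lambda*P^G_F\|_{L^1}\le C\big(\lambda^{-\gamma}+(\lambda n^{-k/2})^\gamma\big),
\]
and it remains to sum two geometric series.
\end{proof}

\section{Optimality of the scale and binary noise}\label{sec:binary}

In this section we show that the exponent in Theorem \ref{thm:main} is the correct one. Binary noise refers to the case $P(\xi=\pm1)=1/2$.

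\begin{theorem}\label{thm:opt}
Let $Z$ be absolutely continuous and independent of $\F$.
\begin{enumerate}
\item[(i)] Suppose $s>0$ and $X\in\D^{s,2}$ depends on $(B_t)_{t\le1}$ only. For any law of $\xi$, there is an $s$-admissible sequence for $X$ such that \eqref{eq:tv} fails whenever $\Delta_nn^{s/2}\to0$.
\item[(ii)] Suppose the noise is binary, $X$ belongs to the sum of the chaoses of order at most $k$, and $\Delta_nn^{k/2}\to0$. Then there is a sequence which is $s$-admissible for $X$ for every $s$, and for which \eqref{eq:tv} fails.
\end{enumerate}
\end{theorem}

Taking $s$ close to $k$ in (i), we see that Theorem \ref{thm:main} becomes false if $k/2$ is replaced by a larger number. Taking $s<k$, we see that it also becomes false if a Sobolev order below $k$ is allowed. Both statements hold for each individual $X$ as in (i).

\begin{proof}
We first observe that \eqref{eq:tv} fails if $X^n$ takes values in $\ell_n\Z^d$, where $\ell_n\to0$ and $\ell_n/\Delta_n\to\infty$. Indeed, let $U_n$ be the $\sqrt{\ell_n\Delta_n}$-neighbourhood of this lattice. Then $P(X^n+\Delta_nZ\in U_n)\to1$. If \eqref{eq:tv} were true, $X$ would have a density. But the Lebesgue measure of $U_n$ in any fixed ball tends to zero, so $P(X\in U_n)\to0$, a contradiction.

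(i) The sequence $(Y^n)$ from Proposition \ref{prop:forms} (iii) depends on $\xi^n_1,\dots,\xi^n_n$ only. Let $X^n$ be obtained by rounding $Y^n$ down to $n^{-s/2}\Z^d$ in each coordinate. Only sets $A\subset[n]$ occur in the Hoeffding decomposition of $X^n-Y^n$. Thus
\[
\|X^n-Y^n\|_0\le\sqrt d\,n^{-s/2},\qquad\|X^n-Y^n\|_s\le\sqrt d\,(1+n)^{s/2}n^{-s/2}.
\]
So $(X^n)$ is $s$-admissible, and the observation applies with $\ell_n=n^{-s/2}$.

(ii) Choose $\ell_n$ with $\ell_n/\Delta_n\to\infty$ and $\ell_nn^{k/2}\to0$. Then choose integers $N_n\to\infty$ with $\ell_n^2(N_nn)^k\to0$. Start again from the sequence $(Y^n)$ of Proposition \ref{prop:forms} (iii). Delete the terms $\Xi_A$ with $A\not\subset[N_nn]$, and round the remaining coefficients with $|A|\le k$ to $\ell_n\Z^d$.

The deleted part tends to zero in $L^2$, because the kernels of $X$ are square-integrable. The mean square rounding error is at most $d\,\ell_n^2(1+N_nn)^k\to0$. The resulting sequence has degree at most $k$ and converges to $X$, so it is $s$-admissible for all $s$. It takes values in $\ell_n\Z^d$, since $\Xi_A=\pm1$.
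\end{proof}

\begin{remark}\upshape
For $k=1$, Theorems \ref{thm:main} and \ref{thm:opt} identify the threshold $n^{-1/2}$ without any loss. For $k\ge2$, they determine the exponent, but we do not know whether \eqref{eq:scale} can be weakened to $\Delta_nn^{k/2}\to\infty$. The loss arises in Step 3 of the proof of Proposition \ref{prop:band}, where the terms of lower order enlarge the ball $\mathcal B$. We also do not claim that \eqref{eq:rank} is necessary for \eqref{eq:tv}.
\end{remark}

Our last example shows that the rank condition cannot simply be dropped, and that the lattice obstruction occurs for natural discretizations.

\begin{example}\upshape
Let the noise be binary. We compare two elements of the second chaos.

For $X=B_1^2-1$, take $X^n=(B^n_1)^2-1=\frac1n\sum_{i\ne j\le n}\xi^n_i\xi^n_j$. Here $DX\ne0$ almost surely, so \eqref{eq:tv} holds whenever $\Delta_n\to0$ and $\Delta_n\sqrt n\to\infty$. However, $D^2X$ has rank one. With probability arbitrarily close to one, $X^n$ belongs to a set of $O(\sqrt n)$ points. Hence \eqref{eq:tv} fails if $\Delta_n\sqrt n\to0$.

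Now let $X$ be the Skorokhod integral of the anticipating process $U_t=B_{1-t}\one_{[0,1]}(t)$. The discrete Skorokhod integral of $U^n_i=B^n_{1-i/n}\one_{\{i\le n\}}$ is
\[
X^n=\frac1n\sum_{i\ne j,\ i+j\le n}\xi^n_i\xi^n_j .
\]
It converges to $X=I^2(\one_{\{t_1+t_2<1\}})$. The integral operator with this kernel is injective on $L^2([0,1])$, and so has infinite rank. By Example \ref{ex:main} (i), \eqref{eq:tv} holds for $\Delta_n=n^{-1+\varepsilon}$ with any $\varepsilon\in(0,1)$. On the other hand, $X^n\in\frac2n\Z$, so \eqref{eq:tv} fails if $\Delta_nn\to0$.
\end{example}

\end{document}
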